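\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{Embedding nonseparable nuclear $C^*$-algebras into simple locally finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a \CA, of arbitrary density character, in which every countable set lies in a separable nuclear subalgebra satisfying the UCT. We prove that $A$ is a subalgebra of a unital simple locally finite dimensional \CA\ exactly when it has a faithful tracial state. The larger algebra may be chosen with a unique trace and with the density character of $A$. It is an AF-algebra when this density character is at most $\aleph_1$. This removes separability from the nuclear case of Schafhauser's AF-embedding theorem.

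The result applies to all discrete amenable groups, countable or not, and to their actions on arbitrary compact Hausdorff spaces which preserve a probability measure of full support.
\end{abstract}

\section{Introduction}

The study of subalgebras of AF-algebras goes back to the embedding of the irrational rotation algebras by Pimsner and Voiculescu (\cite{PV}). Crossed products by $\Z$ were treated by Pimsner (\cite{Pi}) and N.~Brown (\cite{Bn}), cones by Ozawa (\cite{Oz}), and traceless algebras by Gabe (\cite{Ga}). The \CA s of countable amenable groups are AF-embeddable by \cite{ORS} and \cite{TWW}. Schafhauser (\cite{Sc}) then proved that a separable exact \CA\ which satisfies the UCT and has a faithful amenable trace embeds into a unital simple AF-algebra. We refer to \cite{Sc2} for a recent survey.

All of these theorems concern separable algebras, and separability is built into the method. One constructs a sequence of approximate embeddings and uses a uniqueness theorem to conjugate it into a Cauchy sequence. For a nonseparable algebra there is no such sequence. Nor does a transfinite induction over separable subalgebras work directly, since it would require one to extend an embedding exactly, while uniqueness theorems do so only approximately. The question is whether the conclusion survives. As far as we know, this has not been decided for the \CA\ of an uncountable amenable group, or for the crossed product of a non-metrizable compact space by $\Z^2$.

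Without separability there are two notions of approximate finite dimensionality. Following Farah and Katsura (\cite{FK}), a \CA\ is {\it AF} if it is the closure of a directed union of finite dimensional subalgebras. It is {\it locally finite dimensional}, or {\it LF}, if each finite subset can be approximated arbitrarily well from a finite dimensional subalgebra. The local definition is the one which Dixmier used, with full matrix algebras, for matroid algebras (\cite{Di}). The two notions agree for separable algebras (\cite{Br}) and for algebras of density character $\aleph_1$, and they differ in every larger density character (\cite{FK}).

A nonzero subalgebra of a unital simple LF-algebra has a faithful tracial state. Our main result is the converse for nuclear algebras which satisfy the UCT in the following sense. Suppose that every countable subset of $A$ lies in a separable nuclear subalgebra satisfying the UCT, and that $\tau$ is a faithful tracial state of $A$. Then $A$ embeds into a unital simple LF-algebra of the same density character, whose unique tracial state extends $\tau$ (Theorem \ref{MT}). In particular, a discrete group $G$ of any cardinality is amenable if and only if $C^*_r(G)$ embeds into an LF-algebra. In density character at most $\aleph_1$ these are embeddings into AF-algebras. Above $\aleph_1$ we obtain only an LF-algebra, and we do not know whether it can be chosen to be AF. We also do not treat exact algebras which are not nuclear.

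Instead of mapping $A$ into a target chosen in advance, we enlarge $A$ itself, one step at a time, until it is simple, has a unique trace and has trivial $K_1$. Each step must preserve nuclearity, the UCT and faithfulness of the trace. Classification is used only once, at the end, to recognize the separable subalgebras of the result.

Three kinds of steps are needed, and two of them adapt familiar constructions. A projection is made full by means of a crossed product by a corner endomorphism, as in \cite{Pa} and \cite{Ro}. A $K_1$-class is removed by an Eilenberg swindle in a multiplier algebra with a finite trace (compare \cite{Ln0}).

The main step is to produce a projection under a given positive element $a$. Adjoining a spectral projection of $a$ gives no control of nuclearity. We instead let $A$ act on many factors of an infinite tensor product, and construct a partial isometry $v$, with range under $a$, for which $v^*xv$ is asymptotically an average of copies of $x$ over more and more factors. Such averages almost commute, as is well known in the theory of mean field systems (\cite{RW}), and they do so uniformly on the unit ball of $A$. This uniformity replaces separability. The averages are patched together by a slowly varying partition of unity, in the manner of \cite{Vo}. The resulting algebra is obtained by extensions from $A$ and from algebras Morita equivalent to a commutative algebra and to a limit of cones.

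Section 2 fixes the class of algebras and records the classification result which we use. The three steps occupy Sections 3, 4 and 5. Section 6 contains the embedding theorem, and Section 7 its application to groups and crossed products.

\section{Preliminaries}

\begin{NN}
We write $\cQ$ for the universal UHF-algebra and $\cK$ for the compact operators on a separable Hilbert space, with matrix units $e_{ij}$. Tensor products of \CA s are minimal. The density character $\dens(A)$ is the least infinite cardinal $\kappa$ such that $A$ has a dense subset of cardinality at most $\kappa$.
\end{NN}

\begin{NN}
Let $\cN$ be the class of separable nuclear \CA s satisfying the UCT. It contains the separable commutative algebras. It is closed under stable isomorphism, countable inductive limits, tensor products, extensions and crossed products by $\Z$ (see \cite{RS} and Sections 22 and 23 of \cite{Bl}).
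\end{NN}

\begin{df}
A \CA\ $A$ belongs to the class $\cL$ if every countable subset of $A$ is contained in a \SCA\ which belongs to $\cN$.
\end{df}

Algebras in $\cL$ are nuclear, and the separable ones are exactly those in $\cN$. Every commutative \CA\ is in $\cL$.

\begin{lem}\label{perm}
{\rm (1)} The class $\cL$ is closed under closures of directed unions, tensor products and crossed products by $\Z$.

{\rm (2)} If $H$ is an ideal of $D$ and $H,\, D/H\in\cL$, then $D\in\cL$.

{\rm (3)} If $H$ is a full hereditary subalgebra of $D$, then $H\in\cL$ if and only if $D\in \cL$.
\end{lem}

\begin{proof}
(1) A countable subset of the closure of a directed union lies in $\overline{\bigcup_n X_n}$, where $X_n\subset A_n$ is countable and $A_1\subset A_2\subset\cdots$ are members of the family. Choose $D_n\in\cN$ with $D_{n-1}\cup X_n\subset D_n\subset A_n$. Then $\overline{\bigcup_n D_n}\in\cN$. The case of tensor products is clear. Given an automorphism $\alpha$, choose $D_n\in\cN$ with $D_n\cup\alpha(D_n)\cup\alpha^{-1}(D_n)\subset D_{n+1}$. This puts any countable set in an invariant subalgebra in $\cN$, which settles the case of crossed products.

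(2) and (3). Starting from a countable subset of $D$, choose separable subalgebras $D_1\subset D_2\subset\cdots$ containing it such that
$$
{\rm dist}(x,H\cap D_{n+1})={\rm dist}(x,H)\quad\text{for all } x\in D_n.
$$
Put $D_\infty=\overline{\bigcup_n D_n}$. Then $H\cap D_\infty=\overline{\bigcup_n H\cap D_n}$.

If $H\in\cL$, we may arrange that an algebra in $\cN$ lies between $H\cap D_n$ and $H\cap D_{n+1}$ for each $n$, so that $H\cap D_\infty\in\cN$. In the same way we may arrange that $D_\infty\in\cN$ if $D\in\cL$, and that $D_\infty/(H\cap D_\infty)\in\cN$ in case (2). This proves (2).

In case (3) we also arrange that $D_n$ lies in the ideal of $D_{n+1}$ generated by $H\cap D_{n+1}$. Then $H\cap D_\infty$ is full and hereditary in $D_\infty$, and the two algebras are stably isomorphic by \cite{BrL}.
\end{proof}

\begin{df}\label{pair}
A {\it pair} $(A,\tau)$ consists of a unital algebra $A\in\cL$ and a faithful tracial state $\tau$. An {\it enlargement} of $(A,\tau)$ is a pair $(A',\tau')$ such that $A\subset A'$ with the same unit, $\tau'|_A=\tau$ and $\dens(A')=\dens(A)$.

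The inductive limit of a chain of at most $\dens(A)$ enlargements is again an enlargement. Indeed, it is in $\cL$ by Lemma \ref{perm}. Its trace is faithful because a nonzero ideal of the limit has nonzero intersection with some member of the chain.
\end{df}

The following is a known consequence of classification.

\begin{thm}\label{class}
Let $D\in\cN$ be unital and simple, with a unique tracial state and with $K_1(D)=0$. Then $D\otimes\cQ$ is an AF-algebra.
\end{thm}

\begin{proof}
By \cite{TWW}, an algebra in $\cN$ with a faithful tracial state is quasidiagonal. By Theorem 6.1 of \cite{MS}, a unital separable simple nuclear quasidiagonal algebra with a unique tracial state has tracial rank zero after tensoring with $\cQ$. Hence $K_0(D\otimes\cQ)$ is a simple weakly unperforated Riesz group (\cite{Ln1}). It is torsion free, and therefore unperforated. By \cite{EHS} there is a unital simple AF-algebra with the same ordered $K_0$-group and order unit. Both algebras have $K_1=0$. Unital simple algebras in $\cN$ of tracial rank zero are classified by these invariants (\cite{Ln2}).
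\end{proof}

\section{Full projections}

\begin{lem}\label{full}
Let $(A,\tau)$ be a pair and let $p\in A$ be a nonzero projection. There is an enlargement $(A',\tau')$ such that $p$ is full in $A'$ and every tracial state of $A'$ takes the value $\tau(p)$ at $p$.
\end{lem}

\begin{proof}
Put $\lambda=\tau(p)$. Let $U$ be the unital simple AF-algebra whose $K_0$-group is the field $\Q(\lambda)\subset\R$, with the usual order and with order unit $1$. It has a unique tracial state, whose extension to $U\otimes\cK$ we denote by $T_U$. By Elliott's theorem (\cite{El}), multiplication by $\lambda^{-1}$ is induced by an automorphism $\beta$ of $U\otimes\cK$. Thus $T_U\circ\beta=\lambda^{-1}T_U$. We identify $U$ with $U\otimes e_{11}$.

For $n\in\Z$ let $D_n=\bigotimes_{i\ge n}A$, with unit $1_n$. Embed $D_n$ into $D_{n-1}$ by $x\mapsto p\otimes x$, and let $D$ be the inductive limit as $n\to-\infty$. The projections $1_n$ form an approximate unit of $D$. The traces $\lambda^n\bigotimes_{i\ge n}\tau$ on $D_n$ are compatible, and they define a densely finite lower semicontinuous trace $T$ on $D$. On
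$$
1_nD1_n=\Big(\bigotimes_{i<n}pAp\Big)\otimes D_n
$$
it is a multiple of a product of faithful tracial states, so it is faithful there. The shifts $D_n\to D_{n+1}$ define an automorphism $\sigma$ of $D$ with $T\circ\sigma=\lambda T$. Hence $\alpha=\sigma\otimes\beta$ preserves $T\otimes T_U$. Put
$$
C=(D\otimes U\otimes\cK)\rtimes_\alpha\Z,\qquad r=1_0\otimes 1_U,\qquad A'=rCr.
$$

The ideal generated by $r$ contains $1_0\otimes U\otimes\cK$. It therefore contains $1_n\otimes U\otimes\cK$ for all $n$, and so $r$ is full. By Lemma \ref{perm}, $A'\in\cL$. Composing the canonical faithful conditional expectation with $T\otimes T_U$ gives a faithful tracial state $\tau'$ of $A'$. If we identify $A$ with the factor of index $0$ in $D_0\otimes 1_U$, then $(A',\tau')$ is an enlargement.

Under this identification
$$
p=1_1\otimes 1_U=\alpha\big(1_0\otimes\beta^{-1}(1_U)\big).
$$
The projection $\beta^{-1}(1_U)$ is equivalent to a projection $q\in U$ of trace $\lambda$. So $p$ is equivalent in $A'$ to $1_0\otimes q$. Both assertions follow, because $1_0\otimes U$ is a unital simple subalgebra of $A'$ with a unique tracial state.
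\end{proof}

The embeddings constructed in the next two sections are not unital. The UCT is not known to pass to arbitrary corners, so we make the corner full before cutting down.

\begin{cor}\label{corner}
Let $(A,\tau)$ be a pair. Let $E\in\cL$ be unital, with $\dens(E)=\dens(A)$ and with a faithful finite trace $T$. Let $\iota:A\to E$ be a homomorphism such that $T\circ\iota=c\tau$ for some $c>0$, and identify $A$ with $\iota(A)$.

Then there is an enlargement $(A',\tau')$ which contains $\iota(1)E\iota(1)$, with $\tau'=c^{-1}T$ on this subalgebra, and such that the kernel of $\iota_*:K_1(A)\to K_1(E)$ maps to zero in $K_1(A')$.
\end{cor}

\begin{proof}
Apply Lemma \ref{full} to $(E,T/T(1))$ and the projection $\iota(1)$ to obtain $E'$, and put $A'=\iota(1)E'\iota(1)$. This is a full corner. So $A'\in\cL$, and $K_1(A')\to K_1(E')$ is an isomorphism.
\end{proof}

\section{Removing $K_1$}

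\begin{lem}\label{K1}
Let $(A,\tau)$ be a pair and let $u\in M_m(A)$ be a unitary. There is an enlargement $(A',\tau')$ such that $[u]=0$ in $K_1(A')$.
\end{lem}

\begin{proof}
Choose mutually orthogonal projections $q_0,q_1,\ldots\in\cQ$, where $q_n$ has trace $2^{-n-1}$. Let $\cQ_0$ be the hereditary subalgebra which they generate, and put $J=M_m(A)\otimes\cQ_0\in\cL$. The product trace on $J$ is bounded and faithful. In its GNS representation the multiplier algebra $M(J)$ is contained in $J''$, so $M(J)$ has a faithful finite trace as well.

The projection $q_n$ is the sum of two projections equivalent to $q_{n+1}$. This gives a unital copy of $M_3$ in $(q_n+q_{n+1})\cQ(q_n+q_{n+1})$, with respect to which
$$
z_n:=u^{2^n}\otimes q_n+u^{-2^{n+1}}\otimes q_{n+1}
={\rm diag}(y,1,y^{-1})\,{\rm diag}(1,y,y^{-1}),\qquad y=u^{2^n}.
$$
The usual rotation homotopies join $z_n$ to $1\otimes(q_n+q_{n+1})$ by a path of unitaries in this corner, with a Lipschitz constant independent of $n$. Therefore the strictly convergent sums
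$$
\sum_{n\ {\rm even}}z_n\qquad\text{and}\qquad 1\otimes q_0+\sum_{n\ {\rm odd}}z_n
$$
are unitaries which are connected to $1$ by norm continuous paths in $M(J)$. Their product is $w=u\otimes q_0+(1-1\otimes q_0)$.

Thus $[w]\in K_1(J)$ vanishes in $K_1(M(J))$, and so it lies in the range of the exponential map $\partial:K_0(M(J)/J)\to K_1(J)$. Since $\partial[1]=0$, there is a projection $P\in M_k(M(J)/J)$ with $\partial[P]=[w]$. Let $E\subset M_k(M(J))$ be the inverse image of the linear span of $P$ and $1$. It is an extension of a finite dimensional algebra by $M_k(J)$, so $E\in\cL$. By naturality of $\partial$, the class $[w]$ vanishes in $K_1(E)$. Now apply Corollary \ref{corner} to
$$
\iota(x)=(x\otimes e_{11})\otimes q_0\otimes e_{11}\in J\otimes M_k\subset E. \qedhere
$$
\end{proof}

\section{Projections under a positive element}

Throughout this section we fix a pair $(A,\tau)$, an element $a\in A$ with $0\le a\le 1$, and numbers $0<s_0<s<1$ and $\eta>0$. Let $\nu$ be the spectral measure of $a$ with respect to $\tau$. We assume that
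$$
\lambda:=\nu([s,1])>0.
$$

\begin{NN}\label{fk}
There are continuous functions $h_k:[0,1]\to[0,1]$, $k\ge1$, with $h_k=0$ on $[0,s_0]$ and $h_k=1$ on $[s,1]$, such that
\begin{equation}\label{prod}
\prod_{k\ge1}\Big(\lambda^{-1}\int_{\{h_k>0\}}h_k^{-1}\,d\nu\Big)\le 1+\eta .
\end{equation}
Each factor is at least $1$, so we need only see that it can be made arbitrarily close to $1$. By Fubini's theorem, $\int|x-b|^{-1/2}d\nu(x)<\infty$ for almost every $b$. Choose such a $b\in(s_0,s)$ with $\nu((b,s))$ small. Let $h_k=0$ on $[0,b]$ and $h_k(x)=((x-b)/(s-b))^\gamma$ on $[b,s]$. As $\gamma\downarrow0$, the integral of $h_k^{-1}$ over $(b,s)$ tends to $\nu((b,s))$ by dominated convergence.
\end{NN}

\begin{NN}\label{M}
Let $N$ be the weak closure of $A$ on $L^2(A,\tau)$ and let $e=\chi_{[s,1]}(a)\in N$. Let $M_0$ be the infinite tensor product of copies of $N$, indexed by $k\ge1$, formed with respect to the unit vector $\lambda^{-1/2}e\in L^2(A,\tau)$. Write $x^{(k)}$ for the copy of $x\in N$ in the $k$-th factor.

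The projections $P_n=\prod_{k>n}e^{(k)}$ increase to $1$. The corner $P_nM_0P_n$ is the tensor product of $n$ copies of $N$ and infinitely many copies of $(eNe,\lambda^{-1}\tau)$. We give it the product trace, using $\lambda^{-1}\tau$ in every factor. These traces are compatible, and they define a faithful normal semifinite trace on $M_0$ for which $P_0$ has trace $1$. Put
$$
M=M_0\,\overline{\otimes}\,L^\infty((0,1],\,2t\,dt)\,\overline{\otimes}\,\mathcal R,
$$
where $\mathcal R$ is the weak closure of $\cQ$ in its tracial representation. Let $\Tr$ be the product trace, and let $t\in M$ be the coordinate function of the middle factor. Define commuting positive contractions
$$
f_k=h_k(a)^{(k)},\qquad t_n=t\prod_{k>n}f_k,\qquad F=t_0,\qquad F_j=t\prod_{k\ne j}f_k ,
$$
where the products converge strongly. Note that $F=f_jF_j$ and that $F_j$ commutes with $N^{(j)}$.

The joint distribution of the elements $a^{(k)}$ is the restricted product of the measures $\lambda^{-1}\nu$, carried by the sequences with all but finitely many terms in $[s,1]$. So (\ref{prod}) gives
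\begin{equation}\label{tr1}
\Tr(\supp F)\ge 1,\qquad \Tr(\supp\, t_n)<\infty,\qquad \Tr(\supp F_j)\le\lambda^{-1}(1+\eta).
\end{equation}
It also shows that the integral of $F_j^{-1}$ over $\{F_j>0\}$ is at most $2\lambda^{-1}(1+\eta)$. Hence
\begin{equation}\label{tr2}
\Tr\big(\chi_{(0,c)}(F_j)\big)\le 2c\lambda^{-1}(1+\eta)\qquad (c>0,\ j\ge 1).
\end{equation}
Finally, if $r$ is a spectral projection of $F_j$ of finite trace, then
\begin{equation}\label{tr3}
\Tr(x^{(j)}r)=\tau(x)\Tr(r)\qquad(x\in A).
\end{equation}
\end{NN}

\begin{NN}\label{S}
The element $t_n$ has spectrum $[0,1]$, and it involves neither the first $n$ factors nor $\mathcal R$. So the closed linear span $S_n$ of $A^{(1)}\cdots A^{(n)}\,C^*(t_n)\,\cQ$ is isomorphic to $A^{\otimes n}\otimes C_0((0,1])\otimes\cQ$. Since $t_{n-1}=f_nt_n$, we have $S_{n-1}\subset S_n$. Put
$$
S=\overline{\textstyle\bigcup_n S_n}\subset M .
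$$
Then $S\in\cL$ by Lemma \ref{perm}. It contains $F$ and all the $F_j$, and it is stable under multiplication by $\cQ$ and by each $A^{(j)}$.
\end{NN}

\begin{NN}\label{part}
Define continuous functions $\varphi_n$ on $[0,\infty]$, $n\ge0$, as follows. On $[n^2,(n+1)^2]$ let $\varphi_n=\cos\theta$ and $\varphi_{n+1}=\sin\theta$, where $\theta$ increases linearly from $0$ to $\pi/2$. Let the functions vanish elsewhere. Then $\sum_n\varphi_n^2=1$ on $[0,\infty)$, we have $\varphi_n\varphi_m=0$ if $|n-m|\ge2$, and the Lipschitz constant $\ell_n$ of $\varphi_n$ tends to $0$.

Fix a continuous function $\omega:[0,1]\to[0,1]$ which is $0$ on $[0,1/4]$ and $1$ on $[1/2,1]$. Put
$$
d_n=\varphi_n(-\log_2F),\qquad w_j=\omega(f_j),\qquad L_n=2(n+1)^2,\qquad c_n=8\cdot2^{-(n-1)^2}.
$$
By (\ref{tr2}) there is $n_0\ge1$ such that
\begin{equation}\label{tr4}
\sum_{n\ge n_0}\sum_{j=1}^{L_n}\Tr\big(\chi_{(0,c_n)}(F_j)\big)\le\eta .
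\end{equation}
Put $d=(\sum_{n<n_0}d_n^2)^{1/2}$. For $x\in A$ define
$$
\bar x_n=\frac1{L_n}\sum_{j=1}^{L_n}w_jx^{(j)}w_j,\qquad
\Phi(x)=d\,x^{(1)}d+\sum_{n\ge n_0}d_n\bar x_nd_n .
$$
The series converges strongly, because its even terms are bounded and mutually orthogonal, and so are its odd terms.
\end{NN}

\begin{lem}\label{comm}
{\rm (1)} $\frac12\supp F\le\Phi(1)\le\supp F$.

{\rm (2)} For all $x,y\in A$, the commutator $[\Phi(x),\Phi(y)]$ lies in $\overline{FSF}$.
\end{lem}

\begin{proof}
(1) This is a statement about commuting elements. Where $d_n\neq0$ we have $F\ge2^{-(n+1)^2}$, so at most $(n+1)^2=L_n/2$ of the $f_j$ are smaller than $1/2$. There the average of $w_1^2,\ldots,w_{L_n}^2$ lies between $1/2$ and $1$. Since $d^2+\sum_{n\ge n_0}d_n^2=\supp F$, the assertion follows.

(2) We may assume that $\|x\|,\|y\|\le1$. Where $w_j\ne0$, either $F=F_j=0$ or $|\log_2F-\log_2F_j|\le2$. So
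$$
\big\|\big(d_m-\varphi_m(-\log_2F_j)\big)w_j\big\|\le2\ell_m .
$$
Since $F_j$ commutes with $w_jx^{(j)}w_j$, it follows that
\begin{equation}\label{c1}
\|[d_m,\bar x_n]\|\le4\ell_m\qquad\text{for all } m,n.
\end{equation}
In $[\bar x_n,\bar y_m]$ only terms from the same tensor factor contribute. Hence
\begin{equation}\label{c2}
\|[\bar x_n,\bar y_m]\|\le 2/L_n\qquad\text{for all } m,n.
\end{equation}

The elements $dx^{(1)}d$ and $dy^{(1)}d$ lie in $\overline{FSF}$, and $d_nd=0$ for $n>n_0$. So the commutators which involve one of these two elements lie in $\overline{FSF}$. What remains of $[\Phi(x),\Phi(y)]$ is the strongly convergent sum $\sum_{n\ge n_0}C_n$, where
$$
C_n=\sum_{m\ge n_0,\ |m-n|\le1}[d_n\bar x_nd_n,\ d_m\bar y_md_m]\ \in\ \overline{FSF}.
$$
By (\ref{c1}) and (\ref{c2}), $\|C_n\|\to0$. Moreover $C_n$ and $C_{n'}$ have orthogonal left and right supports when $|n-n'|\ge5$. So the series converges in norm.
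\end{proof}

We now realize $\Phi$ as a compression of a homomorphism, inside an algebra with a finite trace.

\begin{lem}\label{ext}
There are a unital algebra $E\in\cL$ with $\dens(E)=\dens(A)$, a faithful finite trace $T$ on $E$, a homomorphism $\iota:A\to E$ and a projection $p\in E$ with the following properties.

{\rm (1)} $T\circ\iota=c\tau$, where $0<c\le\lambda^{-1}(1+\eta)+2\eta$.

{\rm (2)} $T(p)\ge1$.

{\rm (3)} $\iota(g(a))p=p$ for every $g\in C([0,1])$ which is $1$ on $[s_0,1]$.
\end{lem}

\begin{proof}
Let $I=\{0\}\cup\{(n,j):n\ge n_0,\ 1\le j\le L_n\}$. To each $i\in I$ we attach an integer $j(i)$ and two positive elements $z_i,b_i\in S$:
$$
\begin{array}{llll}
i=0: & j(i)=1, & z_i=d, & b_i=F_1,\\[2pt]
i=(n,j): & j(i)=j, & z_i=L_n^{-1/2}w_jd_n,\quad & b_i=F_j(c_n-F_j)_+ .
\end{array}
$$
With $j=j(i)$, the element $z_i$ is a continuous function of the pair $(f_j,F_j)$. The support of this function is a compact subset of the open set where $b_i>0$ and $F>0$. This is clear for $i=0$. For $i=(n,j)$ it holds because, on the support, $f_j\ge1/4$ and $2^{-(n+1)^2}\le F\le2^{-(n-1)^2}$, so that $0<F_j\le c_n/2$. Consequently
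\begin{equation}\label{fac}
z_i=b_i\,z_i'\,F,
\end{equation}
where $z_i'\in S$ is again a function of $(f_j,F_j)$.

Enlarge $I$ to a countable set $\tilde I$ by adding an index $*$ and indices $k'$ for $k\ge0$. Put $b_*=F$ and $b_{k'}=t_kq_k$, where $q_k\in\cQ$ is a nonzero projection so small that $\Tr(\supp\, b_{k'})\le2^{-k}$. For $i\in\tilde I$ let $r_i=\supp\, b_i$. By (\ref{tr1}) and (\ref{tr4}),
$$
P=\sum_{i\in\tilde I}r_i\otimes e_{ii}\ \in\ M\,\overline{\otimes}\,B(\ell^2(\tilde I))
$$
has finite trace. So $W=P(M\,\overline{\otimes}\,B(\ell^2(\tilde I)))P$ has a faithful finite trace, which we still call $\Tr$.

Let $J\subset W$ be the closed linear span of the elements $b_iyb_{i'}\otimes e_{ii'}$, where $y\in S$ and $i,i'\in\tilde I$. It is a hereditary subalgebra of $S\otimes\cK$. It is full, since $t_kq_k$ is full in $S_k$ for each $k$. Thus $J\in\cL$.

Define elements of $W$ by
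$$
\pi(x)=\sum_{i\in I}x^{(j(i))}r_i\otimes e_{ii}\quad(x\in A),\qquad
v_0=\sum_{i\in I}z_i\otimes e_{i*},\qquad \rho=r_*\otimes e_{**}.
$$
The map $\pi$ is a homomorphism, because $r_i$ commutes with $A^{(j(i))}$. The series for $v_0$ converges strongly, because $\sum_iz_i^2=\Phi(1)$. By (\ref{fac}),
\begin{equation}\label{compress}
\pi(1)v_0=v_0=v_0\rho,\qquad \rho\,\pi(1)=0,\qquad v_0^*\pi(x)v_0=\Phi(x)\otimes e_{**}.
\end{equation}
By Lemma \ref{comm}(1), $v_0^*v_0$ is invertible in $\rho W\rho$. So $\rho$ and the partial isometry $v=v_0(v_0^*v_0)^{-1/2}$ belong to $C^*(v_0)$, and $v^*v=\rho$.

Let $E_0$ be the \CA\ generated by $J$, $\pi(A)$ and $v_0$. We check that $J$ is an ideal of $E_0$. We have $\pi(A)J\subset J$, because $b_i$ commutes with $A^{(j(i))}$, and $v_0^*J\subset J$ by (\ref{fac}). Also
$$
v_0\,(Fyb_{i'}\otimes e_{*i'})=\sum_{i\in I}z_iFyb_{i'}\otimes e_{ii'}.
$$
Each term is in $J$ by (\ref{fac}). The sum of the terms with $i=(n,j)$ and $n\ge n_1$ has norm at most $2^{-(n_1-1)^2}\|yb_{i'}\|$. So the series converges in norm, and $v_0J\subset J$.

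Let $E_1$ be the ideal of $E_0$ generated by $J$ and $\rho$. It contains $v_0$. By (\ref{compress}), a word in $\pi(A)$, $v_0$ and $v_0^*$ which is not annihilated by compression with $\rho$ is a product of elements $\Phi(x)\otimes e_{**}$. Hence $\rho E_1\rho$ is generated by $\rho J\rho=\overline{FSF}\otimes e_{**}$ and $\Phi(A)\otimes e_{**}$. By Lemma \ref{comm}(2), the image of $\rho$ determines a commutative full corner of $E_1/J$. Lemma \ref{perm} now gives $E_1/J\in\cL$, and then $E_1\in\cL$.

The set $\{(x,\pi(x)+y):x\in A,\ y\in E_1\}\subset A\oplus W$ is a \CA\ which is an extension of $A$ by $E_1$. Let $E$ be the algebra which it generates together with the unit of $A\oplus W$. Then $E\in\cL$ and $\dens(E)=\dens(A)$. Put
$$
T=(\eta\tau\oplus\Tr)|_E,\qquad \iota(x)=(x,\pi(x)),\qquad p=(0,vv^*).
$$
By (\ref{tr3}), $T\circ\iota=c\tau$ with $c=\eta+\sum_{i\in I}\Tr(r_i)$. So (1) follows from (\ref{tr1}) and (\ref{tr4}). Next, $T(p)=\Tr(\supp F)\ge1$, which is (2). Finally, let $g$ be as in (3). Then $gh_j=h_j$, so $g(a)^{(j)}F=F$ for all $j$. By (\ref{fac}), $\pi(g(a))v_0=v_0$, and (3) follows.
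\end{proof}

\begin{thm}\label{proj}
Let $(A,\tau)$ be a pair, let $a\in A$ be a positive contraction with spectral measure $\nu$, and let $\ep>0$. Suppose that $0<s_0<s<1$ and $\nu([s,1])>0$. Then there are an enlargement $(A',\tau')$ and a full projection $p\in A'$ such that

{\rm (1)} $g(a)p=p$ for every $g\in C([0,1])$ which is $1$ on $[s_0,1]$;

{\rm (2)} $\sigma(p)>\nu([s,1])-\ep$ for every tracial state $\sigma$ of $A'$.
\end{thm}

\begin{proof}
Choose $\eta$ so that $(\lambda^{-1}(1+\eta)+2\eta)^{-1}>\lambda-\ep$, and apply Lemma \ref{ext}. Taking $g=1$ there shows that $p\le\iota(1)$. By Corollary \ref{corner}, $p$ belongs to an enlargement, in which its trace is $T(p)/c>\lambda-\ep$. Now apply Lemma \ref{full} to this enlargement and $p$.
\end{proof}

\section{The embedding theorem}

\begin{lem}\label{iter}
Every pair $(A,\tau)$ has an enlargement which is simple, has a unique tracial state and has trivial $K_1$.
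\end{lem}

\begin{proof}
Put $\kappa=\dens(A)$ and $A_0=A$. Suppose that an enlargement $A_n$ has been constructed. Choose a dense set $X_n$ of positive contractions of $A_n$, and a set $Y_n$ of unitary matrices over $A_n$ representing all of $K_1(A_n)$, both of cardinality at most $\kappa$.

We apply Lemma \ref{K1} to each member of $Y_n$. We also apply Theorem \ref{proj} to each $a\in X_n$ and each choice of rational $s_0$, $s$ and $\ep$ satisfying its hypotheses. There are at most $\kappa$ of these tasks. Well-order them and carry them out in turn, taking inductive limits at limit ordinals as in Definition \ref{pair}. The conclusions of Lemma \ref{K1} and Theorem \ref{proj} persist in further enlargements. Call the resulting enlargement $A_{n+1}$.

Let $A_\infty=\overline{\bigcup_nA_n}$, and denote its trace by $\tau$. Each map $K_1(A_n)\to K_1(A_{n+1})$ is zero, so $K_1(A_\infty)=0$.

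Let $H$ be a nonzero ideal of $A_\infty$. It contains a positive element $b$ of norm one from some $A_n$. Choose $a\in X_n$ with $\|a-b\|<1/4$. Then $\|a\|>3/4$, and the spectral measure of $a$ gives positive mass to $[3/4,1]$, since $\tau$ is faithful. Let $g$ be $0$ on $[0,1/4]$ and $1$ on $[1/2,1]$. Then $g(a)\in H$. The full projection constructed for $a$, $s_0=1/2$ and $s=3/4$ satisfies $p=g(a)p\in H$. So $H=A_\infty$.

Let $\sigma$ be a tracial state of $A_\infty$ and let $a\in X_n$. Let $\nu$ and $\nu'$ be the spectral measures of $a$ with respect to $\tau$ and $\sigma$. Theorem \ref{proj} gives $\nu'([s_0,1])\ge\nu([s,1])$ for all rational $0<s_0<s<1$. By monotonicity, $\nu'([r,1])\ge\nu([r,1])$ for almost every $r\in(0,1)$. Integrating over $r$, we obtain $\sigma(a)\ge\tau(a)$. By density this holds for every positive contraction $a\in A_\infty$. Applying it to $1-a$ as well, we conclude that $\sigma=\tau$.
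\end{proof}

\begin{thm}\label{MT}
Let $A$ be a nonzero \CA\ in which every countable subset is contained in a separable nuclear subalgebra satisfying the UCT. Then $A$ embeds into a unital simple LF-algebra if and only if $A$ has a faithful tracial state.

More precisely, let $\tau$ be a faithful tracial state of $A$. Then there is a unital simple \CA\ $B\supset A$ such that

{\rm (1)} every countable subset of $B$ is contained in a separable AF-subalgebra;

{\rm (2)} $B$ has a unique tracial state, and it extends $\tau$;

{\rm (3)} $\dens(B)=\dens(A)$, and the inclusion is unital if $A$ is unital.

\noindent If $\dens(A)\le\aleph_1$, then $B$ is an AF-algebra.
\end{thm}

\begin{proof}
Suppose that $A$ is contained in a unital simple LF-algebra $B$. For each finite subset of $B$ and each $\ep>0$, choose a finite dimensional subalgebra which contains $1$ and approximates the subset within $\ep$. Extend one of its tracial states to a state of $B$. A weak$^*$ cluster point of these states is tracial, and it is faithful since $B$ is simple. Its restriction to $A$ can be normalized to a faithful tracial state.

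Conversely, let $\tau$ be given. If $A$ is not unital, we replace it by its unitization. This belongs to $\cL$, and the extension of $\tau$ is faithful because $A$ is an essential ideal. Let $A_\infty$ be given by Lemma \ref{iter} and put $B=A_\infty\otimes\cQ$. Then $B$ is simple, and (2) and (3) hold.

For (1), it suffices by Theorem \ref{class} to place a given countable subset of $A_\infty$ in a unital simple subalgebra $D\in\cN$ with a unique tracial state and with $K_1(D)=0$. Choose a unital subalgebra $D_1\in\cN$ containing the subset. Given $D_n$, there is a separable subalgebra $D_n'$, with $D_n\subset D_n'\subset A_\infty$, having the following three properties.
\begin{itemize}
\item For every $b$ in a countable dense set of positive elements of $D_n$ and every rational $\delta\in(0,\|b\|)$, the element $(b-\delta)_+$ is full in $D_n'$.
\item For every $x\in D_n$, the element $x-\tau(x)1$ is a limit of sums of commutators in $D_n'$.
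\item The map $K_1(D_n)\to K_1(D_n')$ is zero.
\end{itemize}
Indeed, each of these properties holds with $A_\infty$ in place of $D_n'$, and each is witnessed by countably many elements. For the second one we use the uniqueness of the trace, together with the Hahn--Banach theorem and the Jordan decomposition of a tracial functional (see \cite{CP}). Choose $D_{n+1}\in\cN$ with $D_n'\subset D_{n+1}\subset A_\infty$. Then $D=\overline{\bigcup_nD_n}$ is as required.

By (1), $B$ is LF. The last assertion follows from the theorem of Farah and Katsura (\cite{FK}) that an LF-algebra of density character at most $\aleph_1$ is AF.
\end{proof}

\section{Groups and crossed products}

In this section groups are discrete and of arbitrary cardinality.

\begin{thm}\label{cross}
Let an amenable group $G$ act on a nonempty compact Hausdorff space $X$. Then $C(X)\rtimes G$ embeds into a unital simple LF-algebra if and only if some $G$-invariant Radon probability measure on $X$ has full support. If the cardinality of $G$ and the weight of $X$ are at most $\aleph_1$, the same holds with AF in place of LF.
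\end{thm}

\begin{proof}
The crossed product is the closure of the directed union of the algebras $C\rtimes G_0$, where $G_0$ is a countable subgroup and $C$ is a separable unital $G_0$-invariant subalgebra of $C(X)$. Each of these is in $\cN$ by Tu's theorem (\cite{Tu}). So $C(X)\rtimes G\in\cL$.

An invariant measure of full support, composed with the canonical conditional expectation, is a faithful tracial state. Conversely, a faithful tracial state restricts to such a measure. Now apply Theorem \ref{MT}.
\end{proof}

\begin{cor}\label{group}
For a group $G$ the following are equivalent.

{\rm (1)} $G$ is amenable.

{\rm (2)} $C_r^*(G)$ embeds into an LF-algebra.

{\rm (3)} $C_r^*(G)$ has a unital trace-preserving embedding into a simple LF-algebra with a unique tracial state.

\noindent If $|G|\le\aleph_1$, one may replace LF by AF.
\end{cor}

\begin{proof}
That (1) implies (3) follows from Theorem \ref{MT} and the proof of Theorem \ref{cross}. Clearly (3) implies (2). Assume (2), and let $G_0$ be a countable subgroup. Then $C_r^*(G_0)$ lies in a separable LF-algebra, which is AF by \cite{Br}. So $C^*_r(G_0)$ is quasidiagonal, and $G_0$ is amenable by Rosenberg's theorem (\cite{Rs}). Hence $G$ is amenable.
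\end{proof}

\begin{cor}
Every unital simple stably finite algebra in $\cL$ embeds unitally into a simple LF-algebra. It embeds unitally into a simple AF-algebra if its density character is at most $\aleph_1$.
\end{cor}

\begin{proof}
A unital stably finite exact \CA\ has a tracial state (\cite{BH} and \cite{Ha}). This state is faithful by simplicity, so Theorem \ref{MT} applies.
\end{proof}

\end{document}
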